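\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Cok}{Coker}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\iC}{\widehat{\C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
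\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\fgA}{\mathrm{fg}\text{-}\iC_A}
\newcommand{\locA}{\mathrm{fg}\text{-}\iC_A^{\mathrm{loc}}}

\begin{document}

\begin{abstract}
We prove that every simple commutative algebra in the ind-completion of a braided tensor category of moderate growth is Artinian and ind-exact. For a haploid algebra, simplicity is therefore necessary and sufficient for the finitely generated modules to form a tensor category, and the local ones then form a braided tensor category. For simple current algebras, we obtain the same conclusion in every characteristic with no growth assumption, and we determine the M\"uger center of the category of local modules. An example in Deligne's category $\Rep(GL_t)$ shows that the growth assumption cannot be dropped in general, even for Artinian algebras.
\end{abstract}

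\title{Ribbon categories from simple ind-algebras: moderate growth case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $A$ be a haploid commutative algebra in the ind-completion $\iC$ of a braided tensor category $\C$. Shimizu and Yadav \cite{SY26} showed that the category $\fgA$ of finitely generated $A$-modules is a tensor category, and that its subcategory $\locA$ of local modules is a braided tensor category, provided that $A$ is \emph{Artinian} and \emph{ind-exact}. They verified these two conditions for simple current algebras in characteristic zero by classifying the simple modules. Together the conditions force $A$ to be simple, which is a property of the algebra alone. The purpose of this paper is to prove that simplicity suffices whenever $\C$ has moderate growth.

\subsection{Main results}
The base field $\kk$ is algebraically closed, of any characteristic unless we say otherwise. We say that $\C$ has \emph{moderate growth} if $\dim\End_\C(X^{\otimes n})$ grows at most exponentially in $n$ for every $X\in\C$. This holds for finite tensor categories and for categories of finite-dimensional representations of quantum groups and supergroups. The remaining terminology is recalled in Section~\ref{sec:background}.

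Our first and main result removes both hypotheses from \cite[Theorem~A]{SY26}.

\begin{maintheorem}\label{thm:A}
Let $\C$ be a braided tensor category of moderate growth and $A\in\iC$ a commutative algebra.
\begin{enumerate}
\item If $A$ is simple, then it is Artinian and ind-exact. The converse holds if $A$ is haploid.
\item If $A$ is simple and haploid, then $\fgA$ is a tensor category and $\locA$ is a braided tensor category. Both have moderate growth, and both are Frobenius if $\C$ is.
\item If in addition $\C$ is ribbon, $\theta_A=\id_A$, and there is a non-zero morphism from $A$ to a transparent object of $\iC$, then $\locA$ is ribbon.
\end{enumerate}
\end{maintheorem}

The last condition in (c) holds for the Frobenius algebras of \cite{SY26}, and also for transparent algebras.

Second, we treat simple current algebras $A=\bigoplus_{g\in\Gamma}E_g$ in an arbitrary braided tensor category. The next theorem removes the assumption $\mathrm{char}(\kk)=0$ from \cite[Theorem~C]{SY26}. It also replaces the sufficient condition for non-degeneracy given there by a necessary and sufficient one, which needs no projective objects. We write $\C_\Gamma\subset\C$ for the centralizer of the objects $E_g$, and $\Z_2$ for the M\"uger center.

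\begin{maintheorem}\label{thm:B}
Let $\C$ be a braided tensor category and $A\in\iC$ a commutative simple current algebra over a group $\Gamma$ of invertible objects. Then $A$ is Artinian and ind-exact, and:
\begin{enumerate}
\item $\fgA$ is a tensor category and $\locA$ is a braided tensor category.
\item If $\C$ is ribbon and $\theta_A=\id_A$, then $\locA$ is ribbon.
\item If $\C$ is Frobenius, so are both categories. In this case $\fgA$ is finite if and only if $\Irr(\C)/\Gamma$ is finite, and $\locA$ is finite if and only if $\Irr(\C_\Gamma)/\Gamma$ is finite.
\item The M\"uger center of $\locA$ consists of the finitely generated modules that lie in the ind-completion of $\Z_2(\C_\Gamma)$. It is trivial if and only if every object of $\Z_2(\C_\Gamma)$ is a direct sum of objects $E_g$ with $g\in\Gamma$.
\end{enumerate}
\end{maintheorem}

Third, we show that the growth assumption in Theorem~\ref{thm:A} cannot be omitted, even if $A$ is assumed to be Artinian and $\C$ to be semisimple and symmetric.

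\begin{maintheorem}\label{thm:C}
Let $\mathrm{char}(\kk)=0$ and $t\in\kk\setminus\mathbb{Z}$. The ind-completion of $\Rep(GL_t)$ contains a commutative algebra that is haploid, simple and Artinian, but not ind-exact.
\end{maintheorem}

\subsection{Earlier work}
Whether simple commutative ind-algebras are exact was asked, for symmetric tensor categories, by Coulembier, Etingof and Ostrik \cite[Question~6.1.4]{CEO23}. Coulembier, Stroi\'nski and Zorman \cite{CSZ25} proved that simple algebras in finite tensor categories are exact. The closest result to Theorem~\ref{thm:A} is due to Coulembier and Sherman \cite[Theorem~A(1)]{CS26}. They prove that simple commutative ind-algebras are Artinian and absolutely flat in every symmetric tensor category admitting a symmetric tensor functor to a geometrically reductive and maximally nilpotent one. This covers symmetric categories of moderate growth in characteristic zero and, by \cite{CFNO26}, categories that fiber over the higher Verlinde categories. To reach all symmetric categories of moderate growth in this way, one needs the conjecture of Benson, Etingof and Ostrik \cite{BEO23}, which has so far been established for finite categories \cite{CF26,Ope26}. Theorem~\ref{thm:A} settles the symmetric case unconditionally. It also covers braided categories, where no theory of fiber functors is available.

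Coulembier and Sherman also show that, beyond moderate growth, some simple commutative ind-algebra is not absolutely flat. Their argument is not constructive, and they leave open whether it yields an Artinian algebra \cite[\S1 and \S3.3]{CS26}. Theorem~\ref{thm:C} gives an explicit Artinian example.

The idea of deducing rigidity from moderate growth through the linear independence of permutation braids is due to Etingof and Penneys \cite{EP24}, and it was extended to pivotal braided r-categories in \cite{McR26}. These results do not apply to $\fgA$, which is in general not braided and is not known beforehand to be abelian. We use permutation braids for a different purpose, namely to bound the multiplicity of the unit in a free module. The bound yields a dimension function on modules, and we then study modules on which a given morphism has nearly the smallest possible rank. This step is in the spirit of the extremal arguments of \cite{Skr07} and \cite{CSZ25}. Our proof of Theorem~\ref{thm:B} adapts Schneider's theorem that a Hopf algebra is free over its finite-dimensional normal Hopf subalgebras \cite{Sch93}.

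\subsection{VOA motivation}
Let $V$ be a simple self-contragredient vertex operator algebra whose category $\C$ of $C_1$-cofinite modules is closed under contragredients. By \cite{McR26}, $\C$ is a ribbon tensor category of moderate growth. Under the hypotheses of \cite{CMY22}, extensions of $V$ in $\iC$ are commutative algebras and their modules are the local modules. Theorem~\ref{thm:A} then gives rigidity for every simple haploid extension. The extension need not be finite, self-contragredient, or a sum of simple currents.

\subsection{Organization}
Section~\ref{sec:background} fixes notation and states the results we use from \cite{SY26}. Theorem~\ref{thm:A} is proved in Section~\ref{sec:moderate} and Theorem~\ref{thm:B} in Section~\ref{sec:currents}. Section~\ref{sec:example} contains the example of Theorem~\ref{thm:C}.

\section{Background}\label{sec:background}

\subsection{Tensor categories and growth}
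We follow \cite{EGNO15}. In particular, objects of a tensor category have finite length, and the left dual of $X$ comes with morphisms $\ev_X:X^*\otimes X\to\unit$ and $\coev_X:\unit\to X\otimes X^*$. Associators are suppressed. A tensor category is \emph{Frobenius} if it has enough projective objects.

Let $\C$ be a braided tensor category with braiding $c$. Its ind-completion $\iC$ is a braided monoidal Grothendieck category with exact tensor product. An object of $\iC$ is \emph{transparent} if its double braiding with every object is the identity. For $0\ne X\in\C$, the sequence $\dim\End_\C(X^{\otimes n})$ is supermultiplicative, so the limit
\[
e(X)=\lim_{n\to\infty}\bigl(\dim\End_\C(X^{\otimes n})\bigr)^{1/2n}\in[1,\infty]
\]
exists, and $e(X^{\otimes j})=e(X)^j$. Moderate growth means that $e(X)<\infty$ for all $X\neq0$. Since $\dim\End_\C(Y)\le\ell(Y)^2$, it follows from the more usual condition that the lengths $\ell(X^{\otimes n})$ grow at most exponentially. Theorem~\ref{thm:length} with $A=\unit$ shows that the two conditions are equivalent for braided categories.

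\subsection{Modules over a commutative algebra}
Let $A\in\iC$ be a non-zero commutative algebra. The right $A$-modules form a Grothendieck category $\iC_A$. Letting $A$ act on the left of a module $N$ through $c_{A,N}$ makes $\iC_A$ a monoidal category, whose product $\otimes_A$ preserves colimits in each variable. A module $N$ is \emph{local} if its action is unchanged by precomposition with $c_{A,N}c_{N,A}$. Local modules form a braided category \cite{Par95}. The algebra $A$ is \emph{haploid} if $\Hom_{\iC}(\unit,A)=\kk$, and \emph{simple} if its only ideals are $0$ and $A$. The latter says that the unit object of $\iC_A$ is simple.

The functor $F:\C\to\iC_A$, $F(X)=X\otimes A$, is exact, faithful and monoidal. We call its values \emph{free} modules. They are rigid and they generate $\iC_A$. A module is \emph{finitely generated} if it is a quotient of a free module, and \emph{finitely presented} if it is the cokernel of a morphism between free modules. Every module is a directed union of finitely generated submodules, and a filtered colimit of finitely presented modules.

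Under the identifications $N\otimes_AF(X)\cong N\otimes X$ and $F(X)\otimes_AN\cong X\otimes N$, the braiding $c_{N,X}$ becomes an isomorphism of modules
\begin{equation}\label{eq:beta}
\beta_{N,X}:N\otimes_AF(X)\to F(X)\otimes_AN\qquad(N\in\iC_A,\ X\in\C).
\end{equation}
It is natural in $N$, and it satisfies $\beta_{A,X}=\id$ and $\beta_{F(Y),X}=F(c_{Y,X})$. In general it is \emph{not} natural with respect to module maps $F(X)\to F(X')$.

\subsection{Artinian and ind-exact algebras}
As in \cite{CEO23,SY26}, the algebra $A$ is \emph{Artinian} if its finitely generated modules have finite length, and \emph{ind-exact} if $\otimes_A$ is bi-exact on finitely generated modules.

\begin{theorem}[{\cite[Theorem~A and \S3.4]{SY26}}]\label{thm:SY}
If $A$ is haploid, Artinian and ind-exact, then $\fgA$ is a tensor category and $\locA$ is a braided tensor category. If $\C$ is Frobenius, so are both of them.
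\end{theorem}

We call a module $M$ \emph{flat} if $M\otimes_A-$ is exact. Tensoring with a rigid module, on either side, is exact. The following facts are standard.

\begin{lemma}\label{lem:flat}
\begin{enumerate}
\item Flat modules are closed under extensions and filtered colimits.
\item Suppose that every module is flat. Then $\otimes_A$ is bi-exact, so $A$ is ind-exact. Moreover, the rigid modules form an abelian subcategory of $\iC_A$ on which $(-)^*$ is exact.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $0\to M'\to M\to M''\to0$ be exact with $M''$ flat. Write a module $N$ as a quotient of a direct sum of free modules. The snake lemma shows that the sequence stays exact under $-\otimes_AN$. This gives closure under extensions and the first claim of (b). Closure under filtered colimits holds because these are exact. When $\otimes_A$ is bi-exact, the cokernel of a morphism between rigid objects is rigid, and its duals are the kernels of the dual morphisms; see, for example, \cite[\S3.2]{CS26}. The last claim follows.
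\end{proof}

\section{Simple algebras in categories of moderate growth}\label{sec:moderate}

In this section we prove Theorem~\ref{thm:A}. We bound the multiplicity of the unit in \S\ref{subsec:mult}, construct a dimension function in \S\ref{subsec:dim}, and use it in \S\ref{subsec:flat} to show that every module is flat. Finite length and the ribbon structure are then deduced in \S\ref{subsec:length} and \S\ref{subsec:ribbon}.

\smallskip\noindent
\textbf{Convention.} In \S\S\ref{subsec:mult}--\ref{subsec:length}, $\C$ is a braided tensor category of moderate growth, $A\in\iC$ is a simple commutative algebra, and $\D=\iC_A$. We write $\otimes$ and $\unit$ for the product and the unit of $\D$, and we write $X$ for $F(X)$. Objects and morphisms are taken in $\D$ unless $\C$ is indicated.

\subsection{The multiplicity of the unit}\label{subsec:mult}
For $N\in\D$, let $s(N)$ be the supremum of the integers $m$ such that $\unit^{\oplus m}$ embeds in $N$. This is the dimension of $\Hom_\D(\unit,N)$ over the division ring $\End_\D(\unit)$, so $s(N)\le s(N')+s(N/N')$ for $N'\subset N$. Since $F$ is exact, $s(X)\ge\dim\Hom_\C(\unit,X)$ for $X\in\C$.

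Let $[N:\unit]$ be the supremum of the integers $m$ for which there is a chain
\begin{equation}\label{eq:chain}
N_1^-\subset N_1\subset N_2^-\subset N_2\subset\dots\subset N_m^-\subset N_m\subset N,\qquad N_j/N_j^-\cong\unit.
\end{equation}
By the Schreier refinement theorem, this multiplicity is additive on short exact sequences.

\begin{lemma}\label{lem:pure}
Let $R$ be rigid and $v:\unit^{\oplus m}\to R$ a monomorphism. Then $v\otimes\id_N$ is a monomorphism for every $N\in\D$.
\end{lemma}
\begin{proof}
The morphism $v^*:R^*\to\unit^{\oplus m}$ is an epimorphism. Otherwise it would be killed by a non-zero morphism $\unit^{\oplus m}\to\unit$, and by duality $v$ would kill a non-zero morphism $\unit\to\unit^{\oplus m}$. For $L\in\D$, the adjunction $\Hom(L,R\otimes N)\cong\Hom(R^*\otimes L,N)$ identifies $\Hom(L,v\otimes\id_N)$ with precomposition by the epimorphism $v^*\otimes\id_L$. Hence this map is injective.
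\end{proof}

Fix $0\neq Z\in\C$. For $\sigma\in S_n$, let $\sigma'\in S_{n-1}$ be obtained by deleting the entry $n$ from the word $\sigma(1)\cdots\sigma(n)$. We define the permutation braid $T_\sigma\in\End_\C(Z^{\otimes n})$ to be $\id_\unit$ for $n=0$, and recursively by
\[
T_\sigma=(T_{\sigma'}\otimes\id_Z)\circ(\id_Z^{\otimes(k-1)}\otimes c_{Z,Z^{\otimes(n-k)}}),\qquad k=\sigma^{-1}(n).
\]
When $Z$ is a vector space, the following lemma is contained in a theorem of Raghavan, Samuel and Subrahmanyam \cite{RSS12}.

\begin{lemma}\label{lem:independent}
Suppose that $[Z:\unit]\ge m$. Let $P_{n,m}\subset S_n$ be the set of permutations with no increasing subsequence of length $m+1$. Then the $T_\sigma$ with $\sigma\in P_{n,m}$ are linearly independent in $\End_\C(Z^{\otimes n})$.
\end{lemma}
\begin{proof}
Choose submodules $Z_j^-\subset Z_j$ of $Z$ as in \eqref{eq:chain}. Let $\iota_j:Z_j\to Z$ be the inclusion and $p_j:Z\to Z/Z_j^-$ the projection. Then $p_j\iota_i=0$ for $i<j$, and $p_j\iota_j=u_j\pi_j$ for an epimorphism $\pi_j:Z_j\to\unit$ and a monomorphism $u_j:\unit\to Z/Z_j^-$.

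Write $\tau\prec\sigma$ if $(\tau^{-1}(n),\dots,\tau^{-1}(1))$ is lexicographically smaller than $(\sigma^{-1}(n),\dots,\sigma^{-1}(1))$. Call $\mathbf{i}=(i_1,\dots,i_n)\in\{1,\dots,m\}^n$ \emph{adapted} to $\sigma$ if $i_l<i_k$ whenever $l<k$ and $\sigma(l)<\sigma(k)$. Put $\iota_{\mathbf i}=\iota_{i_1}\otimes\dots\otimes\iota_{i_n}$. Every $\sigma\in P_{n,m}$ has an adapted sequence: let $i_k$ be the largest length of an increasing subsequence ending at position $k$. Hence the lemma follows from the next claim, applied to the largest permutation occurring in a linear relation.

\smallskip\noindent
\emph{Claim.} If $\mathbf i$ is adapted to $\sigma$ and $a=T_\sigma+\sum_{\tau\prec\sigma}a_\tau T_\tau$ with $a_\tau\in\kk$, then $a\circ\iota_{\mathbf i}\ne0$.
\smallskip

We use induction on $n$, the case $n=0$ being clear. Put $k=\sigma^{-1}(n)$ and $j=i_k$. Let $\tau\preceq\sigma$ and $l=\tau^{-1}(n)$, so that $l\le k$. The naturality of \eqref{eq:beta} with respect to $p_j$ gives
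\[
(\id_Z^{\otimes(n-1)}\otimes p_j)\,T_\tau\,\iota_{\mathbf i}
=(T_{\tau'}\otimes\id)\,(\id_Z^{\otimes(l-1)}\otimes\beta_{Z/Z_j^-,\,Z^{\otimes(n-l)}})\,(\iota_{i_1}\otimes\dots\otimes p_j\iota_{i_l}\otimes\dots\otimes\iota_{i_n}).
\]
If $l<k$, then $\sigma(l)<n=\sigma(k)$, so $i_l<j$ and the right hand side vanishes. If $l=k$, we substitute $p_j\iota_j=u_j\pi_j$ and use $\beta_{Z/Z_j^-,\,Z^{\otimes(n-k)}}\circ(u_j\otimes\id)=\id\otimes u_j$, which is naturality with respect to $u_j$. Summing over $\tau$, we obtain
\[
(\id_Z^{\otimes(n-1)}\otimes p_j)\,a\,\iota_{\mathbf i}=(\id_Z^{\otimes(n-1)}\otimes u_j)\circ a'\iota_{\mathbf i'}\circ(\id\otimes\pi_j\otimes\id).
\]
Here $\mathbf i'$ is $\mathbf i$ with its $k$-th entry deleted, and $a'=T_{\sigma'}+\sum a_\tau T_{\tau'}$, the sum being over those $\tau\prec\sigma$ with $\tau^{-1}(n)=k$. For such $\tau$ we have $\tau'\prec\sigma'$, and $\mathbf i'$ is adapted to $\sigma'$. Thus $a'\iota_{\mathbf i'}\neq0$ by induction. The factor on its left is a monomorphism because $Z^{\otimes(n-1)}$ is rigid, and the factor on its right is an epimorphism. This proves the claim.
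\end{proof}

\begin{proposition}\label{prop:mult}
For every $0\ne Z\in\C$, we have $[Z:\unit]\le e(Z)$.
\end{proposition}
\begin{proof}
Suppose that $[Z:\unit]\ge m\ge1$. We estimate $|P_{n,m}|$ in the usual way (cf.\ \cite{Reg81}). For a partition $\mu$ of $n$ with at most $m$ rows, let $f_\mu$ and $d_\mu$ be the dimensions of the corresponding irreducible complex representations of $S_n$ and $GL_m$. Schensted's theorem \cite{Sch61}, Schur--Weyl duality and the Cauchy identity give, respectively,
\[
|P_{n,m}|=\sum_\mu f_\mu^2,\qquad m^n=\sum_\mu f_\mu d_\mu,\qquad \sum_\mu d_\mu^2=\binom{n+m^2-1}{n}\le(n+1)^{m^2}.
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:independent}, $m^{2n}\le(n+1)^{m^2}\dim\End_\C(Z^{\otimes n})$ for all $n$. Hence $m\le e(Z)$.
\end{proof}

\subsection{A dimension function}\label{subsec:dim}
Fix an object $W\in\C$ that is isomorphic to $W^*$ and has $\unit$ as a direct summand. Put $e=e(W)$. Let $\cS$ be the class of subquotients in $\D$ of the modules $W^{\otimes j}$, $j\ge0$. It is closed under subquotients and under $W\otimes-$.

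\begin{lemma}\label{lem:dimension}
There are a real number $d\geq1$ with $d^2<e^2+1$ and a function $\rho:\cS\to\mathbb{R}_{\ge0}$, additive on short exact sequences, such that $\rho(\unit)=1$ and $\rho(W\otimes N)=d\,\rho(N)$ for all $N\in\cS$.
\end{lemma}
\begin{proof}
Choose $\lambda$ with $e<\lambda<\sqrt{e^2+1}$. Let $\Omega$ be the set of additive functions $\rho:\cS\to\mathbb{R}_{\ge0}$ with $\rho(\unit)=1$ and $\rho(W\otimes N)\le\lambda\rho(N)$ for all $N$. If $N$ is a subquotient of $W^{\otimes j}$, then $[W^{\otimes i}\otimes N:\unit]\le e^{i+j}$ by Proposition~\ref{prop:mult}. Therefore
\[
\rho_0(N)=\sum_{i\ge0}\lambda^{-i}\,[W^{\otimes i}\otimes N:\unit]
\]
converges, and $\rho_0/\rho_0(\unit)\in\Omega$. For the same $N$, every $\rho\in\Omega$ satisfies $\rho(N)\le\lambda^j$. So $\Omega$ is a non-empty compact convex set in the topology of pointwise convergence. As $\rho(W)\ge\rho(\unit)=1$, the formula $\rho\mapsto\rho(W\otimes-)/\rho(W)$ defines a continuous map $\Omega\to\Omega$. By Tychonoff's fixed point theorem it has a fixed point $\rho$, and we take $d=\rho(W)\le\lambda$.
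\end{proof}

\subsection{Flatness}\label{subsec:flat}
We keep $W$, $\rho$ and $d$, and fix $f\in\End_\D(W)$. Put $V=W\otimes W^*$ and $U=V\oplus\unit$, and consider the morphisms
\[
g=f\otimes f^*:V\to V,\qquad
v=(f\otimes\id)\,\coev_W=(\id\otimes f^*)\,\coev_W:\unit\to V,\qquad
g'=(g,v):U\to V.
\]
Our aim is to show that $v$ factors through $\Img(g)$. This is an internal form of the equation $f=fhf$ that defines von Neumann regularity.

\subsubsection{The defect of a module}
For $N\in\cS$, put
\[
r(N)=\rho(\Img(f\otimes\id_N)),\qquad
\alpha=\inf_{\rho(N)>0}\frac{r(N)}{\rho(N)},\qquad
\Delta(N)=r(N)-\alpha\rho(N).
\]
Then $\Delta(N)\ge0$ for all $N\in\cS$, and
\begin{equation}\label{eq:inf}
\inf_{\rho(N)>0}\Delta(N)/\rho(N)=0.
\end{equation}
For modules $L_1\subset L$, define a submodule of $W\otimes L$ by
\[
J(L,L_1)=\Img(f\otimes\id_L)\cap(W\otimes L_1).
\]
It contains $\Img(f\otimes\id_{L_1})$.

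\begin{lemma}\label{lem:defect}
Let $L_1\subset L$ and $N$ belong to $\cS$.
\begin{enumerate}
\item $0\le\rho(J(L,L_1))-r(L_1)=\Delta(L)-\Delta(L_1)-\Delta(L/L_1)$.
\item If $N'$ is a subquotient of $W^{\otimes j}\otimes N$, then $\Delta(N')\le d^j\Delta(N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The projection $W\otimes L\to W\otimes(L/L_1)$ maps $\Img(f\otimes\id_L)$ onto $\Img(f\otimes\id_{L/L_1})$ with kernel $J(L,L_1)$. So $\rho(J(L,L_1))=r(L)-r(L/L_1)$, and the equality follows from the additivity of $\rho$.

(b) By (a), $\Delta$ does not increase on passing to a subquotient. The isomorphism $\beta_{W,W}\otimes\id_N$ intertwines $f\otimes\id_W\otimes\id_N$ with $\id_W\otimes f\otimes\id_N$. Hence $r(W\otimes N)=d\,r(N)$, and so $\Delta(W\otimes N)=d\,\Delta(N)$.
\end{proof}

\subsubsection{Iterated kernels and images}
For $N\in\D$, we define two submodules of $V\otimes N$:
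\[
K(N)=\Ker(g\otimes\id_N),\qquad I(N)=\Img(g'\otimes\id_N).
\]
A word $\varepsilon\in\{K,I\}^n$ then gives, by composition, a submodule $\varepsilon(N)\subset V^{\otimes n}\otimes N$. It lies in $\cS$ if $N$ does.

\begin{lemma}\label{lem:upper}
For each $n$ there is a constant $C_n$ such that
\[
\sum_{\varepsilon\in\{K,I\}^n}\rho(\varepsilon(N))\le d^{2n}\rho(N)+C_n\,\Delta(N)\qquad\text{for all }N\in\cS.
\]
\end{lemma}
\begin{proof}
Put $L=W^*\otimes N$ and $L_1=\Img(f^*\otimes\id_N)\subset L$. Then $\Img(g\otimes\id_N)=\Img(f\otimes\id_{L_1})$. The two formulas for $v$ show that the image of $v\otimes\id_N$ lies both in $\Img(f\otimes\id_L)$ and in $W\otimes L_1$. Hence $I(N)\subset J(L,L_1)$. As $W^*\cong W$, Lemma~\ref{lem:defect} gives $\rho(I(N))\le r(L_1)+\Delta(L)\le r(L_1)+d\,\Delta(N)$. Since $\rho(K(N))+r(L_1)=\rho(V\otimes N)$, we conclude that
\begin{equation}\label{eq:one-step}
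\rho(K(N))+\rho(I(N))\le d^2\rho(N)+d\,\Delta(N).
\end{equation}
Let $\Sigma_n$ be the sum in the statement. We apply \eqref{eq:one-step} to each $\varepsilon(N)$ and use Lemma~\ref{lem:defect}(b). This gives $\Sigma_{n+1}\le d^2\Sigma_n+2^nd^{2n+1}\Delta(N)$, and the lemma follows by induction from $\Sigma_0=\rho(N)$.
\end{proof}

\begin{lemma}\label{lem:socle}
For every $n$, we have $\sum_{\varepsilon\in\{K,I\}^n}s(\varepsilon(\unit))\le d^{2n}$.
\end{lemma}
\begin{proof}
Let $N\in\cS$. We first check, by induction on $n$, that $\varepsilon(\unit)\otimes N\to V^{\otimes n}\otimes N$ factors through $\varepsilon(N)$. This is clear for $n=0$. Put $B=\varepsilon(\unit)$ and $B'=\varepsilon(N)$, and let $t:B\otimes N\to B'$ be the factorization. The composite
\[
K(B)\otimes N\to V\otimes B\otimes N\xrightarrow{\ \id_V\otimes t\ }V\otimes B'
\]
is killed by $g\otimes\id_{B'}$, so it factors through $K(B')$. The analogous morphism $I(B)\otimes N\to V\otimes B'$, precomposed with the epimorphism $U\otimes B\otimes N\to I(B)\otimes N$, equals $(g'\otimes\id_{B'})(\id_U\otimes t)$. So it factors through $I(B')$. This completes the induction.

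Now suppose that $\unit^{\oplus m}$ embeds in $\varepsilon(\unit)\subset V^{\otimes n}$. By Lemma~\ref{lem:pure}, the induced morphism $N^{\oplus m}\to V^{\otimes n}\otimes N$ is a monomorphism, and we have just seen that it lands in $\varepsilon(N)$. Thus $m\,\rho(N)\le\rho(\varepsilon(N))$. If $\rho(N)>0$, Lemma~\ref{lem:upper} therefore yields
\[
\sum_\varepsilon s(\varepsilon(\unit))\le d^{2n}+C_n\,\Delta(N)/\rho(N).
\]
The constant $C_n$ does not depend on $N$, so \eqref{eq:inf} finishes the proof.
\end{proof}

\subsubsection{Regularity of morphisms}

\begin{proposition}\label{prop:regular}
The morphism $v$ factors through $\Img(g)$.
\end{proposition}
\begin{proof}
Suppose that it does not, and let $q:V\to\Cok(g)$ be the projection. Since $\unit$ is simple, $qv$ is a monomorphism. Let $\iota:B\to R$ be the inclusion of a submodule of a rigid module. The composite
\[
(q\otimes\iota)\circ(g'\otimes\id_B):(V\otimes B)\oplus B\longrightarrow\Cok(g)\otimes R
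\]
is zero on $V\otimes B$, and on $B$ it is the monomorphism $(qv\otimes\id_R)\,\iota$. Hence the kernel of $g'\otimes\id_B$ lies in $V\otimes B$, and we have an exact sequence
\[
0\to K(B)\to U\otimes B\to I(B)\to0.
\]
This applies to each $B=\varepsilon(\unit)\subset V^{\otimes n}$. Since $U\otimes-$ is exact, induction on $n$ shows that $U^{\otimes n}$ has a filtration whose subquotients are the modules $\varepsilon(\unit)$, $\varepsilon\in\{K,I\}^n$. By Lemma~\ref{lem:socle}, $s(U^{\otimes n})\le d^{2n}$.

On the other hand, the braiding gives $\Hom_\C(\unit,V^{\otimes j})\cong\End_\C(W^{\otimes j})$. If $0<\mu<e$, there is $\kappa>0$ such that $\dim\End_\C(W^{\otimes j})\ge\kappa\mu^{2j}$ for all $j$. Hence
\[
d^{2n}\ge s(U^{\otimes n})\ge\sum_{j=0}^n\binom nj\dim\End_\C(W^{\otimes j})\ge\kappa\,(\mu^2+1)^n.
\]
Letting $n\to\infty$ and then $\mu\to e$, we get $d^2\ge e^2+1$. This contradicts Lemma~\ref{lem:dimension}.
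\end{proof}

\begin{theorem}\label{thm:flat}
Every $A$-module is flat. In particular, $A$ is ind-exact.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:flat}, it suffices to treat the cokernel of a morphism $f_0:Y\to X$ of free modules. Take $W=\unit\oplus X\oplus Y\oplus X^*\oplus Y^*$, which is self-dual because $\C$ is braided. Let $f\in\End_\D(W)$ be the extension of $f_0$ by zero. Then $\Cok(f_0)$ is a direct summand of $M=\Cok(f)$, so it is enough to show that $M$ is flat.

By Proposition~\ref{prop:regular}, the pullback of $g$ along $v$ surjects onto $\unit$. As the free modules generate $\D$ and $\unit$ is simple, there are a free module $R$, an epimorphism $u:R\to\unit$ and a morphism $h:R\to V$ with $gh=vu$. Put
\[
h'=(\id_W\otimes\ev_W)(h\otimes\id_W):R\otimes W\to W.
\]
We tensor $gh=vu$ with $\id_W$ and compose with $\id_W\otimes\ev_W$. Since $\ev_W(f^*\otimes\id)=\ev_W(\id\otimes f)$, the result is
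\begin{equation}\label{eq:fhf}
f\circ h'\circ(\id_R\otimes f)=u\otimes f.
\end{equation}

Let $L_1\subset L$ be modules. The kernel of $M\otimes L_1\to M\otimes L$ is $J/\Img(f\otimes\id_{L_1})$, where $J=J(L,L_1)$. Consider $t=fh'\otimes\id_L:R\otimes W\otimes L\to W\otimes L$. By \eqref{eq:fhf}, $t$ agrees with $u\otimes\id$ on $R\otimes\Img(f\otimes\id_L)$. Therefore $t$ maps $R\otimes J$ onto $J$. But $t$ maps $R\otimes W\otimes L_1$, which contains $R\otimes J$, into $\Img(f\otimes\id_{L_1})$. Hence $J=\Img(f\otimes\id_{L_1})$, and $M$ is flat.
\end{proof}

\subsection{Finite length}\label{subsec:length}

\begin{theorem}\label{thm:length}
For $0\ne X\in\C$, the module $F(X^{\otimes n})$ has length at most $e(X\otimes X^*)^n$. In particular, $A$ is Artinian.
\end{theorem}
\begin{proof}
Since $X^{\otimes n}\otimes(X^{\otimes n})^*\cong(X\otimes X^*)^{\otimes n}$, we may assume that $n=1$. Let $0=N_0\subsetneq N_1\subsetneq\dots\subsetneq N_m\subset X$ be a chain of submodules. Choose finitely generated $M_i\subset N_i$ with $M_i\not\subset N_{i-1}$. Replacing $N_i$ by $M_1+\dots+M_i$, we may assume that each $N_i$ is finitely generated, and thus is the image of a morphism between free modules.

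By Theorem~\ref{thm:flat} and Lemma~\ref{lem:flat}(b), each $Q_i=N_i/N_{i-1}$ is rigid and $Q_i^*$ is a subquotient of $X^*$. The coevaluation of $Q_i\neq0$ is non-zero, so $\unit$ embeds in $Q_i\otimes Q_i^*$, which is a subquotient of $Q_i\otimes X^*$. By Proposition~\ref{prop:mult},
\[
m\le\sum_{i=1}^m[Q_i\otimes X^*:\unit]\le[X\otimes X^*:\unit]\le e(X\otimes X^*).\qedhere
\]
\end{proof}

\subsection{Ribbon structure on local modules}\label{subsec:ribbon}
From now on, $\otimes$ and $\unit$ refer to $\iC$ again. The following proposition needs no growth assumption. For Frobenius algebras, part (b) is \cite[Theorem~A(c)]{SY26}.

\begin{proposition}\label{prop:ribbon}
Let $\C$ be a braided tensor category and $A\in\iC$ a haploid, Artinian and ind-exact commutative algebra.
\begin{enumerate}
\item $A$ is simple.
\item If $\C$ is ribbon, $\theta_A=\id_A$, and there is a non-zero morphism $\varphi:A\to T$ with $T\in\iC$ transparent, then $\locA$ is ribbon.
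\end{enumerate}
\end{proposition}
\begin{proof}
(a) A non-zero ideal contains a non-zero finitely generated one. The latter equals $A$, since the unit of the tensor category $\fgA$ is simple.

(b) Replacing $T$ by the image of $\varphi$, we may assume that $\theta_T=\id_T$. We claim that every morphism $b:X\otimes Y\to T$ in $\iC$ satisfies
\begin{equation}\label{eq:twist}
b\circ(\theta_X\otimes\id_Y)=b\circ(\id_X\otimes\theta_Y).
\end{equation}
It suffices to check this for $X,Y\in\C$. Then $b$ corresponds to a morphism $b':X\to T\otimes Y^*$. As $T$ is transparent, $\theta_{T\otimes Y^*}=\id_T\otimes(\theta_Y)^*$. So \eqref{eq:twist} is the naturality of $\theta$ with respect to $b'$.

Because $\theta_A=\id_A$, the morphisms $\theta_M$ are $A$-linear for local $M$ and satisfy the balancing axiom in $\locA$; see \cite[Theorem~1.17]{KO02} and \cite[\S3.4]{SY26}. Let $M^\dagger$ be the dual of $M$ in $\locA$. It remains to show that the module map
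\[
\ev_M\circ(\theta_{M^\dagger}\otimes_A\id_M-\id_{M^\dagger}\otimes_A\theta_M):M^\dagger\otimes_AM\to A
\]
vanishes. By \eqref{eq:twist}, its image is an ideal contained in $\Ker(\varphi)\ne A$. By (a), this ideal is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (a) combines Theorems~\ref{thm:flat} and~\ref{thm:length} with Proposition~\ref{prop:ribbon}(a). Part (b) follows from Theorem~\ref{thm:SY}. Moderate growth holds by Theorem~\ref{thm:length}, since the $n$-th tensor power of a quotient of $F(X)$ is a quotient of $F(X^{\otimes n})$. Part (c) is Proposition~\ref{prop:ribbon}(b).
\end{proof}

\section{Simple current algebras in arbitrary characteristic}\label{sec:currents}

In this section, $\C$ is any braided tensor category, $\Gamma$ is a subgroup of its abelian group of isomorphism classes of invertible objects, and $E_g$ represents $g\in\Gamma$. We fix a commutative \emph{simple current algebra} $A=\bigoplus_{g\in\Gamma}E_g$. This means that the multiplication restricts to isomorphisms $E_g\otimes E_h\to E_{gh}$ and that the unit is the inclusion of $E_1=\unit$. Such an algebra exists if and only if $c_{E_g,E_g}=\id$ for all $g\in\Gamma$ \cite[\S2.6]{SY26}. It is haploid. For $S\le\Gamma$, we write $A_S=\bigoplus_{g\in S}E_g$. The following holds in every characteristic.

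\begin{proposition}[{\cite[\S4.1 and \S4.2.1]{SY26}}]\label{prop:SY-simple}
The algebra $A$ is Artinian. Every simple $A$-module is isomorphic to $L\otimes_{A_S}A$ for a finite subgroup $S\le\Gamma$ and a right $A_S$-module $L$.
\end{proposition}

The proof of rigidity in \cite{SY26} uses the separability of $A_S$, which fails if $\mathrm{char}(\kk)$ divides $|S|$. The difficulty is real, because a Hopf algebra need not be flat over a non-semisimple finite-dimensional Hopf subalgebra \cite{Skr25}. We get around it by showing that the braiding makes $\kk S$ central in the coend of $\C$.

\subsection{Grouplike elements of the coend}
Let $H=\int^{X\in\C}X^*\otimes X\in\iC$. We recall its structure from \cite{Maj93,Lyu95}. There is a natural transformation $\delta_X:X\to X\otimes H$ such that every natural transformation $X\to X\otimes Y$, with $Y\in\iC$ fixed, equals $(\id_X\otimes\varphi)\,\delta_X$ for a unique $\varphi:H\to Y$. The object $H$ is a Hopf algebra in $\iC$, with multiplication $m_H$, comultiplication $\Delta_H$, counit $\epsilon_H$ and antipode $S_H$. Each $\delta_X$ is a coaction, $\delta_\unit$ is the unit of $H$, and
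\begin{equation}\label{eq:coaction}
\delta_{X\otimes Y}=(\id_{X\otimes Y}\otimes m_H)(\id_X\otimes c_{H,Y}\otimes\id_H)(\delta_X\otimes\delta_Y).
\end{equation}
The coactions extend to all objects of $\iC$ by taking colimits.

Since $E_g$ is invertible, $\delta_{E_g}=\id\otimes\gamma_g$ for a unique $\gamma_g:\unit\to H$. These morphisms are grouplike, and $\gamma_g\gamma_h=\gamma_{gh}$ by \eqref{eq:coaction}. Let $l_g$ and $r_g$ be the automorphisms of $H$ given by left and right multiplication by $\gamma_g$. As a special case of \eqref{eq:coaction}, we have
\begin{equation}\label{eq:coaction-E}
\delta_{E_g\otimes X}=\id_{E_g}\otimes\bigl((\id_X\otimes l_g)\,\delta_X\bigr).
\end{equation}

\begin{lemma}\label{lem:grouplike}
The morphisms $\gamma_g$ are linearly independent, and $l_g=r_g$ for all $g\in\Gamma$.
\end{lemma}
\begin{proof}
As an abelian category, $\C$ is equivalent to the category of finite-dimensional comodules over a coalgebra $Q$. Then $\C^{\mathrm{op}}\boxtimes\C$ is the category of finite-dimensional $Q$-bicomodules, and $\int^XX\boxtimes X$ is the regular bicomodule $Q$ \cite[\S\S1.9--1.11]{EGNO15}. The canonical map $\bigoplus_gE_g\boxtimes E_g\to Q$ is injective, because the $E_g$ are pairwise non-isomorphic simple comodules. The bi-exact functor $(Y,X)\mapsto Y^*\otimes X$ induces an exact functor $\C^{\mathrm{op}}\boxtimes\C\to\C$ \cite[Proposition~1.11.2]{EGNO15}, whose extension to ind-objects sends $Q$ to $H$. Hence $\bigoplus_gE_g^*\otimes E_g\to H$ is a monomorphism. Its components are $\gamma_g\circ\ev_{E_g}$, which proves the first claim.

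Put $E=E_g$. By \eqref{eq:coaction}, the hexagon axiom and the naturality of the braiding,
\[
(c_{X,E}\otimes\id_H)\,\delta_{X\otimes E}
=(\id_{E\otimes X}\otimes r_g)\,c_{X\otimes H,E}\,(\delta_X\otimes\id_E)
=\bigl(\id_E\otimes(\id_X\otimes r_g)\,\delta_X\bigr)\,c_{X,E}.
\]
By the naturality of $\delta$, the left hand side is $\delta_{E\otimes X}\,c_{X,E}$. Comparing with \eqref{eq:coaction-E}, we find that $(\id_X\otimes r_g)\,\delta_X=(\id_X\otimes l_g)\,\delta_X$ for all $X$. Thus $r_g=l_g$.
\end{proof}

\subsection{Ind-exactness}

\begin{proposition}\label{prop:finite-group}
If $S\le\Gamma$ is finite, then $M\otimes_{A_S}N$ is exact in the right $A_S$-module $M$ and in the left $A_S$-module $N$.
\end{proposition}
\begin{proof}
For $g\in S$, the actions restrict to isomorphisms $a_g:M\otimes E_g\to M$ and $b_g:E_g\otimes N\to N$. The automorphisms $t_g=(a_g\otimes\id_N)(\id_M\otimes b_g)^{-1}$ define an action of $S$ on $P=M\otimes N$. The canonical epimorphism $\pi:P\to M\otimes_{A_S}N$ is the projection onto the coinvariants of this action. So the norm $\nu=\sum_{g\in S}t_g$ induces a natural morphism $M\otimes_{A_S}N\to M\otimes N$. We will show that it is a monomorphism. Then $\otimes_{A_S}$ preserves monomorphisms in each variable, as $\otimes$ does, and the proposition follows.

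Consider the coaction $\delta=\id_M\otimes\delta_N:P\to P\otimes H$. By \eqref{eq:coaction-E} and naturality, we have $\delta_Nb_g=(b_g\otimes l_g)(\id_{E_g}\otimes\delta_N)$. Hence $\delta t_g=(t_g\otimes l_g^{-1})\,\delta$. For $\delta^{(2)}=(\delta\otimes\id_H)\,\delta=(\id_P\otimes\Delta_H)\,\delta$, this gives
\[
\delta^{(2)}t_g=(t_g\otimes l_g^{-1}\otimes l_g^{-1})\,\delta^{(2)}.
\]
Let $p:H\to\overline H$ be the projection onto the coinvariants of the action $g\mapsto l_g$ of $S$. Put $\Lambda=\sum_{g\in S}\gamma_g$ and $l_\Lambda=\sum_{g\in S}l_g$. Summing over $g$, we obtain
\begin{equation}\label{eq:norm}
(\pi\otimes p\otimes\id_H)\,\delta^{(2)}\nu=(\pi\otimes p\otimes l_\Lambda)\,\delta^{(2)}.
\end{equation}

Let $B=\Img(l_\Lambda)\subset H$ and $\omega=m_H(S_H\otimes\id_H)$. Since $S_Hl_g=r_g^{-1}S_H$, we have $\omega(l_g\otimes\id)=\omega(\id\otimes l_g^{-1})$. Each $l_g$ is the identity on $B$, so the restriction of $\omega$ to $H\otimes B$ induces a morphism $\overline\omega:\overline H\otimes B\to H$. By Lemma~\ref{lem:grouplike}, $l_\Lambda$ is also right multiplication by $\Lambda$. The antipode axiom therefore gives
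\begin{equation}\label{eq:antipode}
\overline\omega\,(p\otimes l_\Lambda)\,\Delta_H=m_H(S_H\otimes l_\Lambda)\,\Delta_H=\Lambda\circ\epsilon_H.
\end{equation}

Now let $\kappa$ be the kernel of $\nu$. By \eqref{eq:norm}, $(\pi\otimes p\otimes l_\Lambda)\,\delta^{(2)}\kappa=0$. Since $\otimes$ is exact, this morphism is still zero when regarded as a morphism to $(M\otimes_{A_S}N)\otimes\overline H\otimes B$. Applying $\id\otimes\overline\omega$ and using \eqref{eq:antipode}, we get $(\id\otimes\Lambda)\,\pi\kappa=0$. By Lemma~\ref{lem:grouplike}, $\Lambda:\unit\to H$ is non-zero, hence a monomorphism. Therefore $\pi\kappa=0$, as required.
\end{proof}

\begin{theorem}\label{thm:currents-exact}
The algebra $A$ is ind-exact.
\end{theorem}
\begin{proof}
We have $(L\otimes_{A_S}A)\otimes_AN\cong L\otimes_{A_S}N$. So every simple $A$-module is flat, by Propositions~\ref{prop:SY-simple} and~\ref{prop:finite-group}. As $A$ is Artinian, every module is a directed union of modules of finite length. Now apply Lemma~\ref{lem:flat}.
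\end{proof}

\subsection{The subcategory of local modules}
The subcategory $\C_\Gamma$ consists of the objects $X$ with $c_{E_g,X}c_{X,E_g}=\id$ for all $g\in\Gamma$. It is a tensor subcategory of $\C$, closed under subquotients. Since $A$ is commutative, it contains every $E_g$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:SY-simple} and Theorem~\ref{thm:currents-exact}, $A$ is Artinian and ind-exact. Theorem~\ref{thm:SY} gives (a) and the first claim of (c). Part (b) is Proposition~\ref{prop:ribbon}(b), applied to the projection $A\to\unit$.

For a module $M$, the action maps $M\otimes E_g\to M$ are invertible. So $M$ is local if and only if it lies in the ind-completion of $\C_\Gamma$.

(c) A simple module is a quotient of $X\otimes A$ for any of its simple subobjects $X\in\C$. Hence these subobjects form a single $\Gamma$-orbit, and the module is local if and only if $X\in\C_\Gamma$. Each $X\otimes A$ is non-zero and of finite length. Thus the resulting map from isomorphism classes of simple modules to $\Irr(\C)/\Gamma$ is surjective with finite fibers, and the local modules form the preimage of $\Irr(\C_\Gamma)/\Gamma$. The claim follows, since a Frobenius tensor category is finite exactly when it has finitely many simple objects.

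(d) The objects of $\locA$ are the quotients of the modules $X\otimes A$ with $X\in\C_\Gamma$. So $M\in\locA$ lies in the M\"uger center if and only if its double braiding with each of these modules is trivial. Under $M\otimes_A(X\otimes A)\cong M\otimes X$, this double braiding is $c_{X,M}c_{M,X}$. This proves the first claim.

Suppose that every object of $\Z_2(\C_\Gamma)$ is a direct sum of objects $E_g$. Then so is every module $M$ in the M\"uger center. The action maps $M\otimes E_g\to M$ permute the isotypic components of $M$, so $\Hom_{\iC}(\unit,M)\otimes_\kk A\to M$ is an isomorphism. Hence the M\"uger center is trivial. Conversely, suppose that it is trivial, and let $X\in\Z_2(\C_\Gamma)$. Then $X\otimes A$ is a direct sum of copies of $A$, so its subobject $X$ is a direct sum of objects $E_g$.
\end{proof}

We do not know whether the following common generalization of Theorems~\ref{thm:A} and~\ref{thm:B} holds.

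\begin{question}
Let $\C$ be a braided tensor category and $A\in\iC$ a simple commutative algebra whose subobjects in $\C$ generate a tensor subcategory of moderate growth. Is $A$ Artinian and ind-exact in $\iC$?
\end{question}

\section{An example beyond moderate growth}\label{sec:example}

In this section we prove Theorem~\ref{thm:C}. Let $\mathrm{char}(\kk)=0$ and $t\in\kk\setminus\mathbb{Z}$. Deligne's category $\C=\Rep(GL_t)$ is the additive Karoubi envelope of the category whose objects are words in $X$ and $X^*$ and whose morphisms are linear combinations of oriented Brauer diagrams, a closed loop being equal to $t$. It is a semisimple symmetric tensor category \cite[\S10]{Del07}. Following an idea from \cite[\S5.8]{Del07}, we adjoin to $X$ an endomorphism whose traces cannot occur in a tensor category.

\subsection{The algebra}
Let $\cT$ be defined like $\C$, except that each strand carries a label from $\kk[x]/(x^2)$. Diagrams are linear in the labels, and labels on the same strand multiply. A loop labelled $1$ equals $t$, and a loop labelled $x$ equals $1$. Thus $\cT$ is a rigid symmetric monoidal category with $\End_\cT(\unit)=\kk$, in which $X$ has an endomorphism $x$ with
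\begin{equation}\label{eq:nilpotent}
x^2=0,\qquad\Tr(x)=1.
\end{equation}
The diagrams without loops and with all labels in $\{1,x\}$ form bases of the Hom spaces between words. There is an evident symmetric monoidal functor $\Phi:\C\to\cT$.

As $\C$ is semisimple, $\iC$ is the category of all linear functors from $\C^{\mathrm{op}}$ to vector spaces. So there is an object $A\in\iC$ with $\Hom_{\iC}(Y,A)=\Hom_\cT(\Phi(Y),\unit)$ for $Y\in\C$. The tensor product of morphisms in $\cT$ makes $A$ a haploid commutative algebra. By duality,
\[
\Hom_{\iC_A}(Y\otimes A,Y'\otimes A)\cong\Hom_{\iC}(Y'^*\otimes Y,A)\cong\Hom_\cT(\Phi(Y),\Phi(Y')),
\]
compatibly with composition and tensor products. We may therefore identify $\cT$, as a symmetric monoidal category, with the category of direct summands of free $A$-modules. These modules are projective in $\iC_A$, because $\C$ is semisimple.

\subsection{The trace form}
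For a word $Y$, let $J_Y\subset\End_\cT(Y)$ be the span of the basis diagrams that have a cap. This is the ideal spanned by the morphisms that factor through a shorter word.

\begin{lemma}\label{lem:trace}
For words $Y$ and $Y'$, the pairing $(a,b)\mapsto\Tr(ba)$ between $\Hom_\cT(Y,Y')$ and $\Hom_\cT(Y',Y)$ is non-degenerate. For $Y=Y'$, so is its restriction to $J_Y\times J_Y$.
\end{lemma}
\begin{proof}
Let $n$ be the number of strands in a basis diagram $a:Y\to Y'$, and let $|a|$ be the number of its labels equal to $x$. Let $a^\sharp:Y'\to Y$ be the mirror image of $a$ with the labels $1$ and $x$ interchanged, so that $|a^\sharp|=n-|a|$.

For basis diagrams $a$ and $b$, the closure of $ba$ consists of at most $n$ loops, and there are exactly $n$ only if the underlying diagrams are mirror images. The trace vanishes if some loop carries two labels $x$. Hence $\Tr(ba)=0$ if $|a|+|b|>n$. If $|a|+|b|=n$, then $\Tr(ba)$ equals $1$ for $b=a^\sharp$ and $0$ otherwise. So the matrix $(\Tr(a_1^\sharp a_2))_{a_1,a_2}$ is unitriangular once the basis is ordered by $|a|$. The same argument applies to $J_Y$, whose basis is stable under $\sharp$.
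\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We show that $A$ is simple and Artinian, but not ind-exact.

A non-zero ideal of $A$ contains the image of a non-zero morphism $a\in\Hom_\cT(Y,\unit)$ for some word $Y$. By Lemma~\ref{lem:trace}, $a$ has a right inverse. So the ideal is $A$, and $A$ is simple.

Let $Y$ be a word. By Lemma~\ref{lem:trace}, $\End_\cT(Y)=J_Y\oplus J_Y^\perp$, and $J_Y^\perp$ is an ideal because the trace is cyclic. Let $z$ be the identity element of $J_Y^\perp$, and let $Y^0$ be its image in $Y$. Since $1-z\in J_Y$, the complement of $Y^0$ is a summand of a direct sum of shorter words. By induction on the length of a word, the modules $Y^0$ therefore form a family of projective generators of $\iC_A$. If $Y'$ is shorter than $Y$ and $a:Y\to Y'$, then $baz\in J_Yz=0$ for all $b:Y'\to Y$. Lemma~\ref{lem:trace} gives $az=0$. Thus $\Hom_\cT(Y^0,Y')=0$ whenever $Y'$ is shorter than $Y$.

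Now let $Y'$ be a word of length $n$, and let $G$ be the direct sum of the modules $Y^0$ over the finitely many words $Y$ of length at most $n$. Every non-zero subquotient of $Y'$ receives a non-zero morphism from some $Y^0$. By projectivity $\Hom_\cT(Y^0,Y')\ne0$, so $Y$ has length at most $n$. Hence the exact functor $\Hom_{\iC_A}(G,-)$ kills no non-zero subquotient of $Y'$, and the length of the module $Y'$ is at most $\dim\Hom_\cT(G,Y')<\infty$. Every finitely generated module is a quotient of a finite direct sum of words, so $A$ is Artinian.

If $A$ were ind-exact, then $\fgA$ would be a symmetric tensor category by Theorem~\ref{thm:SY}. In such a category the trace is additive on short exact sequences. Since $x$ acts by zero on $\Ker(x)$ and on $X/\Ker(x)$, we would have $\Tr(x)=0$. This contradicts \eqref{eq:nilpotent}.
\end{proof}

\end{document}
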